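\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The error term for logarithmic derivatives]{On the error term for logarithmic derivatives of zeta functions of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a global field of genus $g$, with GRH assumed for number fields. Truncate the series for the logarithmic derivative of $\zeta_K$ at $\frac12+\epsilon$ to the places of norm at most $X$. We show that the error is at most $(1+o(1))\,gX^{-\Re\epsilon}$ when $\Im\epsilon$ is bounded and $\log X+1/\Re\epsilon=o(\log g)$, and we give uniform bounds in all other ranges. This sharpens the theorems of Lebacque and Zykin. For function fields the constant $1$ and the dependence on $\epsilon$ for $X\le g$ are best possible. For number fields the bound is best possible up to a factor $\log g$. We also describe what becomes of the limit formula for families near the critical line and on it.
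\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to find the true size of the error term in the formula of Lebacque and Zykin \cite[Theorems 1 and 2]{LZ} for logarithmic derivatives of zeta functions of global fields. We show that the error is controlled by the part of the Tsfasman--Vl\u{a}du\c{t} basic inequality that the places of small norm have not used up. We then test this bound against examples.

The constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript indicates otherwise, and $\log$ is always the natural logarithm. The label FF refers to a function field $K$ of genus $g$ with constant field $\bbF_r$. The label NF refers to a number field $K$ of degree $n=r_1+2r_2$ and discriminant $D$, for which $g=\log\sqrt{|D|}$. In the latter case we assume the Riemann hypothesis for $\zeta_K$ (GRH). Proofs of it have recently been announced, see \cite{Liu} and the references there, but we keep it as a hypothesis. We write $\Phi_q$ for the number of places of norm $q$ and $\gamma_0$ for Euler's constant. Unless stated otherwise,
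$$s=\tfrac12+\epsilon,\qquad \epsilon=\epsilon_0+i\epsilon_1,\qquad \epsilon_0>0.$$

For a function field let $Z_K=(\log r)^{-1}\zeta_K'/\zeta_K$ and $Z_K^*(s)=Z_K(s)+1/(r^{s-1}-1)$. For an integer $N\ge1$ put
\begin{align*}
E_K(N,\epsilon)&=\sum_{f\le N}\frac{f\Phi_{r^f}}{r^{fs}-1}+Z_K^*(s)-\sum_{f\le N}r^{f(1-s)},\\
\delta_K(N)&=g-\sum_{f\le N}\frac{f\Phi_{r^f}}{r^{f/2}-1}.
\end{align*}
For a number field let $Z_K=\zeta_K'/\zeta_K$ and $Z_K^*(s)=Z_K(s)+1/(s-1)$. For a real $N\ge2$ put
\begin{align*}
E_K(N,\epsilon)&=\sum_{q\le N}\frac{\Phi_q\log q}{q^s-1}+Z_K^*(s)-\int_1^N u^{-s}\,du,\\
\delta_K(N)&=g-A-\sum_{q\le N}\frac{\Phi_q\log q}{\sqrt q-1},\qquad A=\frac n2(\gamma_0+\log8\pi)+\frac{\pi r_1}{4}.
\end{align*}
In this notation the two main theorems of \cite{LZ} say that for $N\ge10$
\begin{align*}
E_K(N,\epsilon)&\ll \frac{g}{\epsilon_0r^{\epsilon_0N}}+r^{N/2}&&\text{(FF)},\\
E_K(N,\epsilon)&\ll \frac{|\epsilon|^4+|\epsilon|}{\epsilon_0^2}\,(g+n\log N)\frac{\log^2N}{N^{\epsilon_0}}+\sqrt N&&\text{(NF, GRH)}.
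\end{align*}

Our main results are the following.

\begin{theorem}[FF]\label{ff}
Let $K$ be a function field of genus $g\ge2$.
\begin{enumerate}
\item If $r^N\le g$, then
$$|E_K(N,\epsilon)|\le \frac{1}{r^{\epsilon_0(N+1)}}\left(\delta_K(N)+O\left(\frac{g}{\log g}\Bigl(N\log r+\frac1{\epsilon_0}\Bigr)\right)\right).$$
\item For every $N\ge1$,
$$E_K(N,\epsilon)\ll\frac{g}{r^{\epsilon_0(N+1)}}\left(\frac{1}{\epsilon_0\log g}+\log\Bigl(2+\frac1{\epsilon_0}\Bigr)\right).$$
\end{enumerate}
\end{theorem}

\begin{theorem}[NF, GRH]\label{nf}
Let $K$ be a number field and let $G=g+n\log(|\epsilon_1|+8)$.
\begin{enumerate}
\item If $2\le N\le G$, then
$$|E_K(N,\epsilon)|\le \frac{1}{N^{\epsilon_0}}\left(\delta_K(N)+O\left(\frac{G}{\log G}\Bigl(\log N+\frac1{\epsilon_0}\Bigr)\right)\right).$$
\item For every $N\ge2$, with $T=2+\sqrt N/G$,
$$E_K(N,\epsilon)\ll\frac1{N^{\epsilon_0}}\left(\frac{G}{\epsilon_0\log G}+G\log\Bigl(2+\frac1{\epsilon_0}\Bigr)+G\log T+n\log^2T\right).$$
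\end{enumerate}
\end{theorem}

To read these statements, note that $\delta_K(N)\le g$. Moreover $G\ll g$ by Minkowski's bound when $K\ne\bbQ$ and $\epsilon_1$ is bounded. For such number fields we get
$$|E_K(N,\epsilon)|\le(1+o(1))\,gN^{-\epsilon_0}\quad\text{if}\quad\log N+1/\epsilon_0=o(\log g),$$
and similarly for function fields. Thus the powers of $\log N$ in \cite{LZ} disappear, and nothing is lost in approaching the critical line until the distance to it is of order $1/\log g$. The dependence on $\epsilon_1$ is now logarithmic. The terms $r^{N/2}$ and $\sqrt N$ are absent for every $N$.

The closest later result known to us is the prime ideal theorem of Greni\'e and Molteni \cite[Theorem 1.1]{GM}. For a fixed $\epsilon$, partial summation from it gives the order of magnitude in theorem \ref{nf}(2), but with a loss of a factor $|s|/\epsilon_0$. For $s=1$ see also \cite{Iha} and \cite{GGLM}, and for upper bounds on $Z_K$ itself see \cite{GMz}. What is new here is the main term $\delta_K(N)$ with the coefficient $1$, the dependence on $\epsilon$, and the matching lower bounds, which we now state.

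\begin{theorem}\label{sharp}
Let $\epsilon>0$ be real.
\begin{enumerate}
\item \textup{(FF)} If $q=r^{N+1}$ is a square, then, as $K$ runs over the function fields with constant field $\bbF_r$,
$$\limsup_{g\to\infty}\frac{|E_K(N,\epsilon)|}{g}=\frac{\sqrt q-1}{q^{\frac12+\epsilon}-1}.$$
\item \textup{(FF)} Uniformly for $N\ge1$, $g_0\ge r^N$ and $\epsilon\le1$,
$$\sup_{K:\ g\ge g_0}\frac{|E_K(N,\epsilon)|}{g}\asymp_r\frac1{r^{\epsilon N}}\left(1+\frac1{\epsilon\log g_0}\right).$$
\item \textup{(NF, GRH)} There are an absolute constant $C$ and number fields of arbitrarily large genus such that
$$|E_K(N,\epsilon)|\gg\frac{g}{N^{\epsilon}\,\epsilon\log g}\quad\text{for all}\quad2\le N\le\sqrt g,\quad\frac C{\log g}\le\epsilon\le1.$$
\end{enumerate}
\end{theorem}

The quantity in (1) is asymptotic to $r^{-\epsilon(N+1)}$ as $N\to\infty$. So theorem \ref{ff}(1) has the best leading constant, and by (2) it has the right order in all the parameters at once. For number fields we obtain less. The exponent of $N$ is the best one, and the order is right when $\epsilon$ is a large constant times $1/\log g$. For a fixed $\epsilon$, however, a factor $\log g$ separates our two bounds, and we have not been able to remove it.

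We turn to families $\{K_i\}$ with $g_i\to\infty$, the constant field being fixed in the function field case. All of them are assumed to be asymptotically exact \cite{TV}. This means that the limits $\phi_q=\lim\Phi_q(K_i)/g_i$ exist, as do $\phi_\bbR=\lim r_1/g_i$ and $\phi_\bbC=\lim r_2/g_i$ for number fields. The deficiency of the family is
$$\delta=\lim_{N\to\infty}\lim_{i\to\infty}\frac{\delta_{K_i}(N)}{g_i},$$
and the basic inequality says that $\delta\ge0$. Hence the series
$$Z(s)=-\sum_f\frac{f\phi_{r^f}}{r^{fs}-1}\quad\text{(FF)},\qquad Z(s)=-\sum_q\frac{\phi_q\log q}{q^s-1}\quad\text{(NF)}$$
converges absolutely and uniformly for $\Re s\ge\frac12$. The limit formula of \cite{Zyk} and \cite{LZ} compares $Z_{K_i}$ with $Z$ at a fixed point. We can let the point move.

\begin{corollary}\label{limit}
Let $(s_i)$ be a sequence with bounded imaginary parts such that $(\Re s_i-\frac12)\log g_i\to\infty$. Then
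$$\limsup_{i\to\infty}\left|\frac{Z_{K_i}^*(s_i)}{g_i}-Z(s_i)\right|\le\delta.$$
If $\inf_i\Re s_i>\frac12$, the left hand side is zero.
\end{corollary}

The next theorem treats points closer to the critical line, and the line itself. Let $\psi=\Gamma'/\Gamma$, and for $\Re\epsilon\ge0$ put
$$H(\epsilon)=\begin{cases}1+Z(s)&\text{(FF)},\\[2pt]
1+Z(s)+\frac12\phi_\bbR\bigl(\psi(\frac s2)-\log\pi\bigr)+\phi_\bbC\bigl(\psi(s)-\log2\pi\bigr)&\text{(NF)}.\end{cases}$$
The values $\psi(\frac12)=-\gamma_0-2\log2$ and $\psi(\frac14)=-\gamma_0-\frac\pi2-3\log2$ show that $H(0)=\delta$.

\begin{theorem}\label{line}
For an asymptotically exact family of global fields, with GRH assumed for number fields, the following holds.
\begin{enumerate}
\item Let $\tau>0$. Every limit point of the sequence
$$\frac1{g_i}Z_{K_i}\Bigl(\frac12+\frac\tau{\log g_i}\Bigr)-Z\Bigl(\frac12\Bigr)\qquad\text{lies in}\qquad\Bigl[-\delta,\ \frac{2\delta}{e^{2\tau}-1}\Bigr].$$
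Over every $\bbF_r$, each endpoint is attained by a family with $\delta=1$.
\item Let $t$ be uniformly distributed in a bounded interval, and let $\xi$ be an independent standard Cauchy variable. Then, as $j\to\infty$,
$$\frac1{g_j}Z_{K_j}\Bigl(\frac12+it\Bigr)-Z\Bigl(\frac12+it\Bigr)\longrightarrow(-1+i\xi)\,\Re H(it)\quad\text{in law}.$$
\end{enumerate}
\end{theorem}

Finally, integrating theorem \ref{nf} gives an explicit Brauer--Siegel theorem for a single field.

\begin{corollary}[NF, GRH]\label{BS}
Let $\varkappa_K$ be the residue of $\zeta_K$ at $1$. For $2\le N\le g$,
$$\Bigl|\sum_{q\le N}\Phi_q\log\frac q{q-1}-\log\bigl(e^{\gamma_0}\varkappa_K\log N\bigr)\Bigr|\le\frac{\delta_K(N)+O(g\log N/\log g)}{\sqrt N\log N}.$$
\end{corollary}

Theorems \ref{ff} and \ref{nf} are proved in sections \ref{secff} and \ref{secnf}. As in \cite{LZ}, we start from the explicit formula. We combine two classical devices: Selberg's linear smoothing \cite{Sel}, and the Fej\'er kernel as used by Drinfeld and Vl\u{a}du\c{t} \cite{DV}. We stretch the smoothing from the cutoff all the way to norm $g^2$. Its weights are then proportional to Fej\'er's, so removing it costs only the unused part of the basic inequality. Zeroes in short intervals are counted with band-limited kernels, as in \cite{GG}. The remaining statements are proved in section \ref{secrest}.

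\section{Proof of theorem \ref{ff}}\label{secff}

Let $\sqrt r\,e^{i\theta_j}$, $1\le j\le2g$, be the inverse roots of the numerator of $\zeta_K$. The $\theta_j$ are real and symmetric about $0$ modulo $2\pi$. For $m\ge1$ put
$$a_m=\sum_je^{im\theta_j},\qquad b_m=r^{-m/2}\sum_{f\mid m}f\Phi_{r^f},\qquad c_m=r^{-m/2}\sum_{f\mid m,\ f\le N}f\Phi_{r^f}.$$
Then $0\le c_m\le b_m$, and $c_m=b_m$ for $m\le N$. The explicit formula reads
\begin{equation}\label{weilff}
b_m=r^{m/2}+r^{-m/2}-a_m.
\end{equation}
Write $z=r^{-\epsilon}$, $x=|z|$ and $\eta=1-x$. Expanding the geometric series for $\Re s>1$ and continuing analytically, we get for $|z|<1$
\begin{equation}\label{series}
Z_K^*(s)=\sum_{m\ge1}(a_m-r^{-m/2})z^m,\qquad E_K(N,\epsilon)=\sum_{m>N}(a_m+c_m-r^{-m/2})z^m.
\end{equation}

Let $M=\lfloor2\log g/\log r\rfloor+1$. Then $M\ll g$ and
\begin{equation}\label{param}
\frac1M\le\frac{\log r}{2\log g},\qquad\frac1\eta\le1+\frac1{\epsilon_0\log r}.
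\end{equation}
Since $r^{(M-1)/2}\le g$, we also have
$$P:=\sum_{1\le m<M}\Bigl(1-\frac mM\Bigr)(r^{m/2}+r^{-m/2})\le\frac2M\sum_{k\ge1}kr^{(M-k)/2}\ll\frac gM.$$
The Fej\'er kernel $F_M(\theta)=\sum_{|m|<M}(1-|m|/M)e^{im\theta}$ is non-negative, and
\begin{equation}\label{fejer}
\sum_jF_M(\theta_j-\theta)=2g+2\sum_{1\le m<M}\Bigl(1-\frac mM\Bigr)a_m\cos m\theta.
\end{equation}
Taking $\theta=0$ and using (\ref{weilff}), we find
\begin{equation}\label{basicff}
\sum_{1\le m<M}\Bigl(1-\frac mM\Bigr)b_m\le g+P=g+O\Bigl(\frac gM\Bigr).
\end{equation}
As $|a_m|\le b_m+r^{m/2}+r^{-m/2}$, it follows that (\ref{fejer}) is $O(g)$ for every $\theta$. But $F_M(\theta)\gg M$ for $|\theta|\le1/M$. Therefore
\begin{equation}\label{arcs}
\text{every arc of length $1/M$ contains $O(g/M)$ of the $\theta_j$.}
\end{equation}
We shall apply this to the numbers $u_j=ze^{i\theta_j}$, which satisfy
$$|1-u_j|\gg\max(\eta,|\arg u_j|),\qquad|\arg u_j|\le\pi.$$

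Suppose now that $r^N\le g$. Then $h=M-N>M/2$. For $m>N$ put
$$w_m=\Bigl(1-\frac{m-N}h\Bigr)_+=\frac{(1-m/M)_+}{1-N/M},$$
where $v_+=\max(v,0)$. By (\ref{weilff}) and (\ref{series}) we have $E_K(N,\epsilon)=-S_0+S_1+S_2+S_3$, with
\begin{align*}
S_0&=\sum_{m>N}w_m(b_m-c_m)z^m,&S_1&=\sum_{m>N}(1-w_m)(c_m-r^{-m/2})z^m,\\
S_2&=\sum_{m>N}w_mr^{m/2}z^m,&S_3&=\sum_{m>N}(1-w_m)a_mz^m.
\end{align*}

\subsection*{Estimate of $S_0$:}
By (\ref{basicff}) and $N<M/2$,
$$g-\delta_K(N)=\sum_{m\ge1}c_m=\sum_{f\le N}\frac{f\Phi_{r^f}}{r^{f/2}-1}\ll\sum_{f\le N}b_f\ll g.$$
In particular $|\delta_K(N)|\ll g$. Moreover,
\begin{equation}\label{momentff}
\sum_{m\ge1}mc_m=\sum_{f\le N}\frac{f^2\Phi_{r^f}r^{f/2}}{(r^{f/2}-1)^2}\ll Ng.
\end{equation}
The numbers $b_m-c_m$ are non-negative and vanish for $m\le N$. Hence
\begin{align*}
|S_0|&\le\frac{x^{N+1}}{1-N/M}\sum_{m\ge1}\Bigl(1-\frac mM\Bigr)_+(b_m-c_m)\\
&\le\frac{x^{N+1}}{1-N/M}\Bigl(g+P-\sum_mc_m+\frac1M\sum_mmc_m\Bigr)
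=x^{N+1}\Bigl(\delta_K(N)+O\Bigl(\frac{gN}M\Bigr)\Bigr).
\end{align*}

\subsection*{Estimate of $S_1$ and $S_2$:}
We have $0\le1-w_m\le2m/M$, so (\ref{momentff}) gives $S_1\ll x^{N+1}gN/M$. Also $|S_2|\le2x^{N+1}P\ll x^{N+1}g/M$.

\subsection*{Estimate of $S_3$:}
Summing the series, we obtain
$$S_3=\sum_j\frac{u_j^{N+1}(1-u_j^h)}{h(1-u_j)^2},\qquad|S_3|\le x^{N+1}\sum_j\min\Bigl(\frac1{|1-u_j|},\frac2{h|1-u_j|^2}\Bigr).$$
Group the terms according to the value of $k=\lfloor M|\arg u_j|\rfloor$. Use the first entry of the minimum for $k=0$ and the second one otherwise. By (\ref{arcs}),
$$S_3\ll x^{N+1}\frac gM\Bigl(\frac1\eta+\frac1M\sum_{k\ge1}\frac1{\max(\eta,k/M)^2}\Bigr)\ll x^{N+1}\frac g{M\eta},$$
because $\int_0^\infty\max(\eta,v)^{-2}dv=2/\eta$. These estimates and (\ref{param}) prove part (1).

\subsection*{The case of an arbitrary $N$:}
Here we use (\ref{series}) directly. The same grouping gives
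$$\Bigl|\sum_{m>N}a_mz^m\Bigr|\le\sum_j\frac{x^{N+1}}{|1-u_j|}\ll x^{N+1}\Bigl(\frac g{M\eta}+g\int_0^\pi\frac{dv}{\max(\eta,v)}\Bigr),$$
and the integral equals $1+\log(\pi/\eta)$. For $m>N$ only degrees $f\le m/2$ occur in $c_m$. The Weil bound $f\Phi_{r^f}\le r^f+1+2gr^{f/2}$ therefore gives $c_m\ll1+gr^{-m/4}$. So the rest of the series is $O(x^{N+1}(1/\eta+g))$. Part (2) follows from (\ref{param}) and $M\ll g$. \qed

\section{Proof of theorem \ref{nf}}\label{secnf}

We denote the non-trivial zeroes of $\zeta_K$ by $\rho=\frac12+i\gamma$ and count them with multiplicity. Put
$$\Lambda(m)=\sum_{q^k=m}\Phi_q\log q,\qquad\Lambda_N(m)=\sum_{q^k=m,\ q\le N}\Phi_q\log q.$$
Let $F$ be a real, even, continuous and piecewise smooth function with compact support, and let $\widehat F(\gamma)=\int_\bbR F(u)e^{i\gamma u}du$. Weil's explicit formula (see \cite{Poi} or \cite[section 3]{LZ}) states that
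\begin{multline}\label{weil}
\sum_\gamma\widehat F(\gamma)+2\sum_m\frac{\Lambda(m)}{\sqrt m}F(\log m)=2(g-A)F(0)+4\int_0^\infty F(u)\ch\frac u2\,du\\
+\int_0^\infty\bigl(F(0)-F(u)\bigr)\Bigl(\frac{r_1}{2\ch(u/2)}+\frac n{2\sh(u/2)}\Bigr)du.
\end{multline}
Our test functions are built from $\Delta_h(u)=(1-|u|/h)_+$. Its transform is non-negative, and $\widehat\Delta_h(\gamma)\gg h$ for $|\gamma|\le1/h$. In this section $L=2\log G>1$.

\subsection{Consequences of positivity}

\begin{lemma}\label{pos}
\begin{enumerate}
\item $\sum_m\Lambda(m)m^{-1/2}\Delta_L(\log m)\le g-A+O(G/L)$.
\item If $|t-\epsilon_1|\le2$, there are $O(G/L)$ zeroes with $|\gamma-t|\le1/L$.
\item For $v\ge1$ there are $O(G+n\log v)$ zeroes with $v\le|\gamma-\epsilon_1|\le v+1$.
\item For $y\ge0$ and $0<h\le1$,
$$\sum_{|\log m-y|\le h/2}\frac{\Lambda(m)}{\sqrt m}\ll he^{y/2}+g+n\log\frac2h.$$
\end{enumerate}
\end{lemma}

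\begin{proof}
(1) Take $F=\Delta_L$ in (\ref{weil}) and drop the sum over the zeroes. The first integral is $O(e^{L/2}/L)=O(G/L)$. The second one is $O(n/L)$, as $0\le1-F(u)\le u/L$.

(2) Take $F(u)=\Delta_L(u)\cos tu$, so that $2\widehat F(\gamma)=\widehat\Delta_L(\gamma-t)+\widehat\Delta_L(\gamma+t)$. By (1), the sum over $m$ is $O(G)$ in absolute value. The first integral is again $O(G/L)$. Since $0\le1-F(u)\le u/L+\min(2,|t|u)$, the second one is $O(n\log(|t|+2))=O(G)$. Thus $\sum_\gamma\widehat\Delta_L(\gamma-t)\ll G$, and the claim follows.

(3) Apply (2) with $\epsilon_1$ replaced by an arbitrary real $t$. It shows that there are $O(g+n\log(|t|+8))$ zeroes with $|\gamma-t|\le1$. Now take $t=\epsilon_1\pm v$.

(4) Take $F(u)=2\Delta_h(u)+\Delta_h(u-y)+\Delta_h(u+y)$. Then $\widehat F(\gamma)=(2+2\cos\gamma y)\widehat\Delta_h(\gamma)\ge0$. Also $0\le F\le4$, and $F(u)\ge\frac12$ for $|u-y|\le h/2$. The first integral in (\ref{weil}) is $O(he^{y/2})$. The second one is $O(n\log(2/h))$, as $|F(0)-F(u)|\le4\min(1,u/h)$.
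\end{proof}

\subsection{The smoothed sum}
Let $y=\log N$, and let $h>0$ be a parameter. Put $w(u)=1$ for $u\le y$ and $w(u)=\Delta_h(u-y)$ for $u\ge y$. Then
$$w(u)=\frac1{2\pi i}\int_{\Re z=2}W(z)e^{-uz}dz,$$
where
$$W(z)=N^z\,\frac{e^{hz}-1}{hz^2}=\frac{N^z}z+\int_y^{y+h}w(u)e^{uz}du.$$
Integrating $-Z_K(s+z)W(z)$ and moving the contour to the left gives Selberg's identity: for $s\ne1$,
$$\sum_m\frac{\Lambda(m)}{m^s}w(\log m)+Z_K(s)=W(1-s)-\sum_\rho W(\rho-s)-\sum_{j\ge0}\nu_jW(-j-s).$$
Here $\nu_j\le n$ is the order of $\zeta_K$ at $-j$. By definition,
$$E_K(N,\epsilon)=\sum_m\frac{\Lambda_N(m)}{m^s}+Z_K(s)-\frac{N^{1-s}}{1-s}.$$
Therefore $E_K(N,\epsilon)=-S_0+S_1+S_2-S_3-S_4$, where
\begin{gather*}
S_0=\sum_{m>N}w(\log m)\frac{\Lambda(m)-\Lambda_N(m)}{m^s},\qquad S_1=\sum_{m>N}(1-w(\log m))\frac{\Lambda_N(m)}{m^s},\\
S_2=\int_y^{y+h}w(u)e^{(1-s)u}du,\qquad S_3=\sum_\rho W(\rho-s),\qquad S_4=\sum_{j\ge0}\nu_jW(-j-s).
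\end{gather*}
By continuity this also holds at $s=1$. For $\Re z<0$ we have
\begin{equation}\label{W}
|W(z)|\le N^{\Re z}\min\Bigl(\frac1{|z|},\frac2{h|z|^2}\Bigr).
\end{equation}
As $N\ge2$ and $|j+s|\ge\frac12$, it follows that
\begin{equation}\label{trivial}
S_4\ll nN^{-\epsilon_0}\min(1,1/h).
\end{equation}

\subsection{Short sums: the primes and the pole}
Suppose that $N\le G$, and choose $h=L-y\ge L/2$. Then $w(u)=\Delta_L(u)/(1-y/L)$ for $u\ge y$. Since $\Delta_L(\log q)\ge\frac12$ for $q\le N$, lemma \ref{pos}(1) gives
$$g-A-\delta_K(N)=\sum_m\frac{\Lambda_N(m)}{\sqrt m}=\sum_{q\le N}\frac{\Phi_q\log q}{\sqrt q-1}\ll G.$$
Hence $|\delta_K(N)|\ll G$, and
\begin{equation}\label{momentnf}
\sum_m\frac{\Lambda_N(m)\log m}{\sqrt m}=\sum_{q\le N}\frac{\Phi_q\sqrt q\,\log^2q}{(\sqrt q-1)^2}\ll Gy.
\end{equation}
We now use lemma \ref{pos}(1) for $\Lambda$, and the inequality $\Delta_L(u)\ge1-u/L$ for $\Lambda_N$. This yields
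\begin{align*}
|S_0|&\le\frac{N^{-\epsilon_0}}{1-y/L}\sum_m\Delta_L(\log m)\frac{\Lambda(m)-\Lambda_N(m)}{\sqrt m}\\
&\le N^{-\epsilon_0}\Bigl(\delta_K(N)+O\Bigl(\frac{Gy}L\Bigr)\Bigr).
\end{align*}
From $0\le1-w(u)\le2u/L$ and (\ref{momentnf}) we get $S_1\ll N^{-\epsilon_0}Gy/L$. Further,
$$|S_2|\le2N^{-\epsilon_0}\int_0^L\Delta_L(u)e^{u/2}du\ll N^{-\epsilon_0}\frac GL,$$
and $S_4$ obeys the same bound by (\ref{trivial}).

\subsection{Short sums: the zeroes}
We have $\Re(\rho-s)=-\epsilon_0$ and $|\rho-s|\ge\max(\epsilon_0,|\gamma-\epsilon_1|)$. Group the zeroes with $|\gamma-\epsilon_1|\le1$ according to $k=\lfloor L|\gamma-\epsilon_1|\rfloor$, and the others according to $v=\lfloor|\gamma-\epsilon_1|\rfloor$. Then (\ref{W}) and parts (2) and (3) of lemma \ref{pos} give
\begin{align*}
N^{\epsilon_0}|S_3|&\ll\frac GL\Bigl(\frac1{\epsilon_0}+\frac1L\sum_{k\ge1}\frac1{\max(\epsilon_0,k/L)^2}\Bigr)+\sum_{v\ge1}\frac{G+n\log v}{Lv^2}\\
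&\ll\frac GL\Bigl(\frac1{\epsilon_0}+1\Bigr).
\end{align*}
This proves part (1) of the theorem.

\subsection{Sums of arbitrary length}
Now let $N\ge2$ be arbitrary, and choose $h=1/T\le\frac12$. Then $h\sqrt N\le G$. Applying lemma \ref{pos}(4) with $2h$ in place of $h$ to $S_0$, the trivial bound to $S_2$, and (\ref{trivial}), we get
$$|S_0|+|S_2|+|S_4|\ll N^{-\epsilon_0}(G+n\log T).$$

Only the powers $m=q^k$ with $k\ge2$ occur in $S_1$. Lemma \ref{pos}(4), applied to intervals of length one, gives $\Psi(X):=\sum_{m\le X}\Lambda(m)\ll X+G\sqrt X$. Hence for $X\ge2$
$$\sum_{k\ge2,\ q^k\le X}\Phi_q\log q\le\Psi(X^{1/2})+\frac{\log X}{\log2}\,\Psi(X^{1/3})\ll X^{1/2}+GX^{1/4}.$$
Splitting $m>N$ into dyadic ranges, we obtain $S_1\ll N^{-\epsilon_0}(1/\epsilon_0+G)$.

For the zeroes, the same grouping as before gives
\begin{align*}
N^{\epsilon_0}|S_3|&\ll\frac GL\sum_{0\le k\le L}\frac1{\max(\epsilon_0,k/L)}+\sum_{v\ge1}(G+n\log v)\min\Bigl(\frac1v,\frac T{v^2}\Bigr)\\
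&\ll\frac G{\epsilon_0L}+G\log\Bigl(2+\frac1{\epsilon_0}\Bigr)+G\log T+n\log^2T.
\end{align*}
Since $L\ll G$, part (2) follows. \qed

\begin{remark}
Some growth in $T$ is unavoidable. For $K=\bbQ$ the Riemann hypothesis gives $\int_1^X(\Psi(u)-u)\,du\ll X^{3/2}$. Partial summation then shows that
$$E_\bbQ(N,\epsilon)=(\Psi(N)-N)N^{-s}+O_\epsilon(N^{-\epsilon_0}),$$
and $(\Psi(N)-N)/\sqrt N$ is unbounded by Littlewood's theorem. We do not claim that the logarithmic factors in the second parts of theorems \ref{ff} and \ref{nf} are best possible.
\end{remark}

\section{Proof of theorems \ref{sharp} and \ref{line} and of the corollaries}\label{secrest}

\begin{proof}[Proof of corollary \ref{limit}]
We write the proof for number fields; for function fields only the notation changes. Fix $N$ and let $\beta_N=\sum_{q>N}\phi_q\log q/(\sqrt q-1)$. Then $\delta_{K_i}(N)/g_i\to\delta+\beta_N$. The definition of $E_K$ and theorem \ref{nf}(1) give
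\begin{align*}
\left|\frac{Z^*_{K_i}(s_i)}{g_i}-Z(s_i)\right|&\le\frac{|E_{K_i}(N,s_i-\frac12)|}{g_i}+\beta_N+o(1)\\
&\le N^{\frac12-\Re s_i}(\delta+\beta_N)+\beta_N+o(1).
\end{align*}
Let $i\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of corollary \ref{BS}]
For real $s>1$ consider the function
$$\log\zeta_K(s)+\sum_{q\le N}\Phi_q\log(1-q^{-s})-\int_{(s-1)\log N}^\infty\frac{e^{-v}}v\,dv.$$
Its derivative is $E_K(N,s-\frac12)$. It tends to $0$ as $s\to\infty$, and to
$$\log(e^{\gamma_0}\varkappa_K\log N)-\sum_{q\le N}\Phi_q\log\frac q{q-1}$$
as $s\to1$. It remains to integrate theorem \ref{nf}(1) over $\epsilon\ge\frac12$, noting that $g\le G\ll g$.
\end{proof}

For the lower bounds we need two kinds of curves over $\bbF_r$. Let $p$ be the characteristic.

\begin{lemma}\label{tower}
If $r^f$ is a square, there is an asymptotically exact family over $\bbF_r$ with $f\phi_{r^f}=r^{f/2}-1$ and $\phi_{r^d}=0$ for all $d\ne f$.
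\end{lemma}

\begin{proof}
The argument is the descent used in \cite{BR}. Let $\ell=r^{f/2}$. By Garcia and Stichtenoth \cite{GS}, the equations
$$x_{i+1}^\ell+x_{i+1}=\frac{x_i^\ell}{x_i^{\ell-1}+1}$$
define a tower of absolutely irreducible curves with $g\to\infty$, having $(\ell-1+o(1))g$ points over $\bbF_{\ell^2}$. The coefficients lie in $\bbF_p$, so we may view these curves over $\bbF_r$. An asymptotically exact subsequence satisfies $\sum_{d\mid f}d\phi_{r^d}=\ell-1$. We have $r^{d/2}-1<\ell-1$ for $d<f$. So the basic inequality $\sum_dd\phi_{r^d}/(r^{d/2}-1)\le1$ forces $\phi_{r^d}=0$ for $d\ne f$.
\end{proof}

The curves of the next lemma belong to the class studied in \cite{GV}.

\begin{lemma}\label{minimal}
Let $q=r^f=p^k$ with $4\mid f$. Let $K$ be the function field over $\bbF_r$ of the curve
$$Y^p-Y=\sum_{0<j<k/2,\ j\text{ odd}}X^{1+p^j}.$$
Then $g=(p-1)\sqrt q/(2p)$, and for real $\epsilon>0$
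$$Z_K^*\Bigl(\frac12+\epsilon\Bigr)=\frac{2g}{q^\epsilon-1}+O_r\Bigl(\frac{\sqrt g}\epsilon\Bigr).$$
\end{lemma}

\begin{proof}
The right hand side of the equation has degree $1+\sqrt q/p$, which is prime to $p$. This gives the genus and shows that there is one point at infinity.

Let $X\in\bbF_q$. The trace to $\bbF_p$ of the right hand side is the sum of $X^{p^a+p^b}$ over the unordered pairs $\{a,b\}\subset\bbZ/k\bbZ$ of opposite parity. Each pair occurs once, because $k/2$ is even. This sum is $U^{1+p}$, where $U$ is the trace of $X$ to $\bbF_{p^2}$. It vanishes for exactly $q/p^2$ values of $X$. So the curve has $1+q/p=q+1-2g\sqrt q$ points over $\bbF_q$.

In the notation of section \ref{secff}, this means that $e^{if\theta_j}=1$ for all $j$. Hence $a_m=2g$ when $f\mid m$, and every other $a_m$ equals some $a_{m'}$ with $1\le m'\le f/2$. The curve has at most $pr^{m'}+1$ points over $\bbF_{r^{m'}}$, so $|a_{m'}|\le pq^{1/4}\ll_r\sqrt g$. Now apply (\ref{series}).
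\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}]
(1) Every sequence of fields with $g\to\infty$ has an asymptotically exact subsequence. Along it, corollary \ref{limit} gives
\begin{equation}\label{tail}
\frac{|E_K(N,\epsilon)|}g\longrightarrow\sum_{f>N}\frac{f\phi_{r^f}}{r^{f/2}-1}\cdot\frac{r^{f/2}-1}{r^{f(\frac12+\epsilon)}-1}.
\end{equation}
The second factor decreases with $f$, by the convexity of $v\mapsto v^{1+2\epsilon}$. The basic inequality thus gives the upper bound. Lemma \ref{tower} with $f=N+1$ gives equality.

(2) The upper bound is contained in theorem \ref{ff}(1). Apply lemma \ref{tower} to the even $f\in\{N+1,N+2\}$. By (\ref{tail}), the supremum is at least
$$(1-r^{-f/2})r^{-\epsilon f}\gg_rr^{-\epsilon N}.$$
Next choose a field from lemma \ref{minimal} with $g_0\le g\ll_rg_0$ and with $g$ large enough in terms of $r$. This is possible because consecutive genera in that lemma have ratio $r^2$. Then $\log q\ll_r\log g_0$. If $\epsilon\log q>1$, the previous lower bound suffices. Otherwise $q^\epsilon-1\le2\epsilon\log q$, and since $r^N\le g$ we get
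$$E_K(N,\epsilon)\ge Z_K^*(s)-\sum_{m\le N}r^{m/2}\ge\frac g{\epsilon\log q}-O_r\Bigl(\frac{\sqrt g}\epsilon\Bigr)\gg_r\frac g{\epsilon\log g_0}.$$

(3) We use the familiar excess of primes of residue degree two in dihedral fields. Let $K$ be the ring class field of the order of conductor $2^a$ in $\bbQ(i)$, see \cite[\S\S7, 9]{Cox}. It is an abelian extension of $\bbQ(i)$ of degree $h=2^{a-1}$, and its conductor divides $2^a$. The conductor--discriminant formula gives $h\log2\le g\le h\log4h$, so $h\gg g/\log g$. For a prime $p\equiv3\pmod4$ the prime ideal $p\bbZ[i]$ is generated by an odd rational integer. It therefore splits completely in $K$, and $\Phi_{p^2}=h$.

By the definition of $E_K$,
\begin{equation}\label{compare}
-E_K(N,\epsilon)=\sum_{N<q\le g}\frac{\Phi_q\log q}{q^s-1}-\int_N^gu^{-s}du-E_K(g,\epsilon).
\end{equation}
Mertens' theorem for progressions provides an absolute $B>1$ such that
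$$\sum_{X<p\le BX,\ p\equiv3\,(4)}\frac{\log p}p\ge1\quad\text{for all }X\ge1.$$
Put $J=\lceil1/\epsilon\rceil\le2/\epsilon$. If $C$ is large, then $B^J\le g^{1/4}\le\sqrt{g/N}$. So the sum in (\ref{compare}) is at least
$$2h\sum_{\sqrt N<p\le\sqrt g,\ p\equiv3\,(4)}\frac{\log p}{p^{1+2\epsilon}}\ge\frac{2hJ}{N^\epsilon B^{2\epsilon J}}\gg\frac g{N^\epsilon\,\epsilon\log g}.$$
The integral in (\ref{compare}) is at most $2\sqrt g\,N^{-\epsilon}$. By theorem \ref{nf}(1),
$$E_K(g,\epsilon)\ll g^{1-\epsilon}\le gN^{-\epsilon}e^{-\frac12\epsilon\log g}.$$
When $C$ and $g$ are large, these two terms together are less than half of the sum.
\end{proof}

\begin{proof}[Proof of theorem \ref{line}]
Define
$$H_K(\epsilon)=\frac12\sum_j\frac{1+r^{-\epsilon}e^{i\theta_j}}{1-r^{-\epsilon}e^{i\theta_j}}\quad\text{(FF)},\qquad H_K(\epsilon)=\sum_\gamma\frac1{\epsilon-i\gamma}\quad\text{(NF)},$$
where $\gamma$ and $-\gamma$ are summed together. We have $\Re H_K\ge0$ for $\Re\epsilon>0$. On the imaginary axis $\Re H_K=0$ away from the poles. By (\ref{series}) and by Stark's formula \cite[(9)]{Sta},
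$$H_K(\epsilon)=g+Z_K^*(s)+\begin{cases}1/(r^s-1)&\text{(FF)},\\[2pt]
\frac1s+\frac{r_1}2\bigl(\psi(\frac s2)-\log\pi\bigr)+r_2\bigl(\psi(s)-\log2\pi\bigr)&\text{(NF)}.\end{cases}$$
From now on $K$ runs through the family, and we omit its index. Uniformly for bounded $\epsilon$ with $\Re\epsilon\ge0$, the poles excepted,
\begin{equation}\label{HZ}
\frac{Z_K^*(s)}g-Z(s)=\frac{H_K(\epsilon)}g-H(\epsilon)+o(1).
\end{equation}
For $\Re\epsilon\le\frac14$ we may replace $Z_K^*$ by $Z_K$ here.

(1) Let $\epsilon=\tau/\log g$. Then $Z(s)\to Z(\frac12)$ and $H(\epsilon)\to\delta$. The lower bound follows from (\ref{HZ}) and $H_K(\epsilon)\ge0$.

For the upper bound we use the majorant of the Poisson kernel from \cite{CCM}. With $L=2\log g$ put
$$F(u)=\frac{\sh\bigl(\epsilon(L-|u|)_+\bigr)}{\ch2\tau-1},\qquad\widehat F(\gamma)=\frac{2\epsilon}{\epsilon^2+\gamma^2}\cdot\frac{\ch2\tau-\cos\gamma L}{\ch2\tau-1}\ge\frac{2\epsilon}{\epsilon^2+\gamma^2}.$$
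Then $F(0)=\coth\tau$, $0\le F\ll_\tau\Delta_L$, and $0\le F(0)-F(u)\ll_\tau|u|/L$. For number fields (\ref{weil}) gives
$$H_K(\epsilon)\le\frac12\sum_\gamma\widehat F(\gamma)=(g-A)F(0)-\sum_m\frac{\Lambda(m)}{\sqrt m}F(\log m)+O_\tau\Bigl(\frac gL\Bigr).$$
For function fields, note that $F(u)-e^{-\epsilon|u|}$ has a non-negative transform. It is thus positive definite on $\bbR$, and so also on $(\log r)\bbZ$. Hence
$$\sum_{m\in\bbZ}\bigl(F(m\log r)-r^{-\epsilon|m|}\bigr)e^{im\theta}\ge0.$$
Summing over $\theta=\theta_j$ and using (\ref{weilff}), we get
\begin{equation}\label{major}
H_K(\epsilon)\le gF(0)-\sum_{m\ge1}b_mF(m\log r)+O_{r,\tau}\Bigl(\frac gL\Bigr).
\end{equation}
In both cases discard the terms with $m>m_0$, divide by $g$, pass to the limit in the family, and let $m_0\to\infty$. This gives $\limsup H_K(\epsilon)/g\le\delta\coth\tau$. It is the required bound, since $\coth\tau-1=2/(e^{2\tau}-1)$.

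The fields of lemma \ref{minimal} have degree $p$ over $\bbF_r(X)$. So all their invariants $\phi_{r^d}$ vanish, and $\delta=1$. As $\log q=2\log g+O(1)$, that lemma shows that they attain the right endpoint.

For the left endpoint, choose for each even $f$ a field from the family of lemma \ref{tower} with $\log g\ge f^2$ and $b_f\ge(1-2r^{-f/2})g$. Let $f\to\infty$. The term $m=f$ of (\ref{basicff}) is then $(1+o(1))g$, so $b_m=o(g)$ for each fixed $m$. The chosen fields therefore form a family with $\delta=1$. Keeping only the term $m=f$ in (\ref{major}), we see that $H_K(\epsilon)=o(g)$. By (\ref{HZ}) the limit is $-1$.

(2) This is an instance of the general fact that boundary values of Herglotz functions with singular spectrum have Cauchy statistics, cf.\ \cite{AW}. Let $\lambda>0$. The functions $\exp(-\lambda H_K/g)$ are holomorphic and bounded by $1$ for $\Re\epsilon>0$, so they are the Poisson integrals of their boundary values. By corollary \ref{limit} and (\ref{HZ}) they converge pointwise to $\exp(-\lambda H)$, which is continuous up to the boundary. A bounded function is determined by its Poisson integral. Hence the boundary values converge to $\exp(-\lambda H(it))$ in the weak-$*$ topology of $L^\infty(\bbR)$.

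Put $d(t)=\Re H(it)$. Write $H_K(it)/g-H(it)=-d(t)+iY_K(t)$, where $Y_K$ is real. Let $I$ be the given interval and let $\mu\in\bbR$. Testing the weak-$*$ convergence against the function $\exp(i\mu d(t)+i\lambda\Im H(it))$ on $I$ gives
$$\int_Ie^{i\mu d(t)-i\lambda Y_K(t)}dt\longrightarrow\int_Ie^{i\mu d(t)-|\lambda|d(t)}dt.$$
This extends to $\lambda<0$ by complex conjugation, and it is trivial for $\lambda=0$. After division by $|I|$, the right hand side is the characteristic function of $(d(t),d(t)\xi)$. L\'evy's continuity theorem and (\ref{HZ}) finish the proof.
\end{proof}

\begin{remark}
Theorem 3 of \cite{LZ} asserts that in each family the series for $Z(\frac12)$ converges with a power saving. The proof there infers from Landau's theorem that a Dirichlet series with non-negative coefficients which converges at $\frac12$ also converges to the left of $\frac12$. This inference is not valid, as the series $\sum_ff^{-2}r^{f(\frac12-s)}$ shows. We have not used that assertion, and we have been able neither to prove nor to disprove it. Lemma \ref{tower} does show that no rate of convergence at $\frac12$ is uniform over the families of function fields over $\bbF_r$.
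\end{remark}

\end{document}
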